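\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{T}{Theorem}[section]
\newtheorem{Proposition}[T]{Proposition}
\newtheorem{Lemma}[T]{Lemma}
\newtheorem{Example}[T]{Example}
\newcommand{\proof}{\par\medbreak\noindent{\bf Proof}.\enspace}
\newcommand{\qed}{$\square$\par\bigbreak}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\FISFl}{\operatorname{FISFl}}
\newcommand{\mindeg}{\operatorname{mindeg}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\SB}{\mathbb{SB}}
\newcommand{\Rw}{\Rightarrow}

\title{Circuits, flats and boolean representations of hereditary collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\small
2020 Mathematics Subject Classification: 05E45, 05B35, 06B15, 15B34

\medskip

Keywords: hereditary collection, boolean representation, circuit, flat,
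stopping set
\end{center}

\begin{abstract}
Rhodes and Silva proved that a boolean representable hereditary collection
is represented by the matrix of its flats, and that this matrix contains
every reduced representation. A shorter proof is given, directly from the
definitions. It tests a matrix on circuits, and uses neither nonsingular
submatrices nor induction. It also determines which sets of flats are
representations. The lattice of representations, the characterization by
chains of flats and the representability of matroids are deduced from it.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject goes back to Izhakian's notion of independence for vectors over
a supertropical semiring \cite{Izh}. Izhakian and Rhodes applied it to the
columns of boolean matrices \cite{IR1}, and showed that the independent sets
of any matroid can be obtained in this way \cite{IR2}. In 2012, Rhodes and
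Silva \cite{RS} determined which simple hereditary collections $(E,H)$ can
be so obtained. According to their main theorem \cite[Theorem 5.8]{RS},
there is only one matrix to try. If $(E,H)$ has any boolean representation,
then it is represented by the matrix whose rows vanish on the flats of
$(E,H)$, and every representation without repeated rows is a submatrix of
that one.

The proof in \cite{RS} rests on a result quoted from \cite{Izh,IR1}:
independent columns have a {\em witness}, a square submatrix which can be
made unitriangular. By enlarging a witness, one sees that the zeros of each
row form a flat \cite[Proposition 5.5]{RS}. By induction along a witness,
one sees that the matrix of flats has no unwanted independent sets
\cite[Lemma 5.6]{RS}. The theorem reappears in the monograph
\cite[Theorem 5.2.5]{RSm}. Later papers \cite{MRS1,MRS2,MR} quote it, or its
version for chains, from there, and do not assume simplicity. We know of no
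different proof. Our comparisons refer to the text of \cite{RS}, as we have
not consulted that of \cite{RSm}.

Our proof starts from the remark that independence and flats can be
expressed by the same relation between sets, namely $|Y \setminus Z| = 1$.
Each of the two translations is known.

For flats, it is \cite[Proposition 5.1]{RS}, which is not used there to
prove the main theorem. It extends the orthogonality of circuits and
cocircuits in a matroid, which was carried over to clutters by Vaderlind
\cite{Vad} and underlies the study of tropical bases \cite{YY,Hoc}.

For matrices, it is the language of the {\em stopping sets} of Di, Proietti,
Telatar, Richardson and Urbanke \cite{DPTRU}. Schwartz and Vardy \cite{SV}
treat the choice of the rows of a parity-check matrix as a covering problem
for this relation. The optimality of the matrix of all dual codewords (see
Weber and Abdel-Ghaffar \cite{WA}) is a close relative of the main theorem
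for binary codes. Our contribution is to put the two translations together,
which is done in Proposition \ref{crit}.

The paper is arranged as follows. Section 2 contains the definitions.
Section 3 contains the whole proof of the main theorem, which appears as
Theorem \ref{main}.

The remaining sections are not needed for that proof. In Section 4 we obtain
the lattice of representations \cite[Theorem 6.3]{RS}. In Section 5 we
obtain the characterization by closures \cite[Theorem 7.3]{RS} and the
representability of matroids. Section 6 gives two examples. The Appendix
serves the reader who prefers to define independence by triangular
submatrices.

We close this Introduction by listing what has become simpler.
\begin{enumerate}
\item
The witness theorem is neither quoted nor reproved on the way to Theorem
\ref{main}. We use only the definition of dependence in
\cite[Subsection 2.2]{RS}, and never order rows or columns.
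\item
The two steps \cite[Proposition 5.5 and Lemma 5.6]{RS} become the two
directions of one observation about a circuit, and the induction disappears.
\item
The same observation identifies all the representations. In particular, the
second induction in \cite{RS}, which shows that representations can be
stacked, is no longer needed.
\end{enumerate}

\section{Preliminaries}

All sets and matrices are finite, and $\subset$ denotes strict inclusion.

\subsection{Boolean matrices}

The {\em superboolean semiring} $\SB = \{0,1,1^{\nu}\}$ is obtained from the
semiring of nonnegative integers by merging all the integers $\geq 2$ into
one element $1^{\nu}$.

Let $M = (m_{re})$ be an $R \times E$ {\em boolean} matrix, that is, one
with entries 0 and 1. A set $X \subseteq E$ is $M$-{\em dependent} if, for
some nonempty $Y \subseteq X$, the sum over $\SB$ of the columns indexed by
$Y$ has all its entries in $\{0,1^{\nu}\}$. If there is no such $Y$, then
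$X$ is $M$-{\em independent}. This is the definition of
\cite[Subsection 2.2]{RS}, with $Y$ the set of columns having coefficient 1.

We record the rows of $M$ by their zeros:
$$Z_r = \{ e \in E \mid m_{re} = 0 \}, \qquad
\Zc(M) = \{ Z_r \mid r \in R \}.$$
In the other direction, a family $F \subseteq 2^E$ determines the
$F \times E$ boolean matrix $M(F)$ whose $(Z,e)$ entry is 0 exactly when
$e \in Z$. Thus $\Zc(M(F)) = F$. A matrix is {\em reduced} if it has no
repeated rows. Each $M(F)$ is reduced, and a reduced matrix $M$ equals
$M(\Zc(M))$ up to the order of its rows.

\subsection{Hereditary collections}

A {\em hereditary collection} is a pair $(E,H)$ such that
$\emptyset \in H \subseteq 2^E$ and all subsets of members of $H$ are in
$H$. It is {\em simple} if $P_2(E) \subseteq H$, where $P_k(E)$ consists of
the subsets of $E$ with at most $k$ elements. The minimal subsets of $E$ not
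in $H$ are its {\em circuits}. They are nonempty, and every subset of $E$
not in $H$ contains one.

A set $Z \subseteq E$ is a {\em flat} if $I \cup \{p\} \in H$ whenever
$I \in H$, $I \subseteq Z$ and $p \in E \setminus Z$. We write $\Fl(E,H)$
for the family of flats. For simple $(E,H)$, the matrix $M(\Fl(E,H))$ is the
one called $M(\Fl(E,H),E)$ in \cite{RS}.

A {\em boolean representation} of $(E,H)$ is a boolean matrix $M$, with
columns indexed by $E$, whose $M$-independent sets are exactly the members
of $H$.

\section{Representation by flats}

Given $Y,Z \subseteq E$, we say that
$$Z \mbox{ {\em marks} } Y \quad \mbox{if} \quad |Y \setminus Z| = 1.$$
A family of sets marks $Y$ if one of its members does. The word is suggested
by the markers of \cite{IR1}. Part (ii) of the next lemma is
\cite[Proposition 5.1]{RS}, whose short proof we include.

\begin{Lemma}
\label{dict}
Let $(E,H)$ be a hereditary collection, $M$ an $R \times E$ boolean matrix
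and $X,Z \subseteq E$. Then:
\begin{itemize}
\item[(i)] $X$ is $M$-independent if and only if $\Zc(M)$ marks every
nonempty subset of $X$;
\item[(ii)] $Z$ is a flat if and only if it marks no circuit.
\end{itemize}
\end{Lemma}

\proof
(i) Entry $r$ of the sum of the columns in $Y$ is a sum of
$|Y \setminus Z_r|$ ones. So it lies outside $\{0,1^{\nu}\}$ exactly when
$Z_r$ marks $Y$.

(ii) If $C \setminus Z = \{p\}$ for a circuit $C$, then
$I = C \setminus \{p\}$ and $p$ violate the definition of flat. Conversely,
if $I$ and $p$ violate it, then $I \cup \{p\}$ contains a circuit $C$. As
$I \in H$, we have $C \not\subseteq I$, and so $C \setminus Z = \{p\}$.
\qed

\begin{Proposition}
\label{crit}
For a hereditary collection $(E,H)$ and an $R \times E$ boolean matrix $M$,
the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is a boolean representation of $(E,H)$;
\item[(ii)] $\Zc(M)$ marks every nonempty member of $H$, and
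$\Zc(M) \subseteq \Fl(E,H)$.
\end{itemize}
\end{Proposition}

\proof
By Lemma \ref{dict}(i) and heredity, the first half of (ii) says that all
members of $H$ are $M$-independent. This is also part of (i), so we may
assume it. Then (i) holds if and only if every circuit is $M$-dependent.

The nonempty proper subsets of a circuit $C$ lie in $H$, so $\Zc(M)$ marks
them all. Hence $C$ is $M$-dependent if and only if $\Zc(M)$ does not mark
$C$ itself. By Lemma \ref{dict}(ii), this happens for all circuits if and
only if $\Zc(M) \subseteq \Fl(E,H)$.
\qed

The main theorem follows at once.

\begin{T}
\label{main}
{\rm (cf. \cite[Theorem 5.8]{RS})}
For any hereditary collection $(E,H)$, the following are equivalent:
\begin{itemize}
\item[(i)] $(E,H)$ has a boolean representation;
\item[(ii)] every nonempty member of $H$ is marked by a flat;
\item[(iii)] the reduced matrix $M(\Fl(E,H))$ is a boolean representation of
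$(E,H)$.
\end{itemize}
Furthermore, each reduced boolean representation of $(E,H)$ is, up to the
order of its rows, a submatrix of $M(\Fl(E,H))$.
\end{T}

\proof
(i) $\Rw$ (ii). Apply Proposition \ref{crit} to a representation.

(ii) $\Rw$ (iii). Apply Proposition \ref{crit} to $M(\Fl(E,H))$.

(iii) $\Rw$ (i). Clear.

Finally, a reduced representation $M$ is $M(\Zc(M))$ up to the order of its
rows, and $\Zc(M) \subseteq \Fl(E,H)$ by Proposition \ref{crit}.
\qed

If two families satisfy condition (ii) of Proposition \ref{crit}, so does
their union. Hence stacking two representations gives a representation,
which is \cite[Proposition 5.7(i)]{RS}.

\section{The lattice of representations}

We recall the setting of \cite[Section 6]{RS}, writing maps on the right. A
$\vee$-{\em generated lattice} $(L,E)$ consists of a lattice $L$ and a
subset $E$, not containing the bottom element, such that each element of $L$
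is $\bigvee X$ for some $X \subseteq E$. Put
$$Z_{\ell} = \{ e \in E \mid e \leq \ell \}, \qquad
\Fl(L,E) = \{ Z_{\ell} \mid \ell \in L \}.$$
Then $\bigvee Z_{\ell} = \ell$ and
$Z_k \cap Z_{\ell} = Z_{k \wedge \ell}$. The family $\Fl(L,E)$ contains
$\emptyset$ and $E$, and its least member containing a given
$X \subseteq E$ is $Z_{\bigvee X}$.

Write $(L',E) \leq (L,E)$ if some map $L \to L'$ preserves all joins and
fixes $E$ pointwise. Let $\rho$ be the equivalence relation associated with
this quasi-order.

\begin{Lemma}
\label{order}
{\rm \cite[Proposition 6.1]{RS}}
For $\vee$-generated lattices, $(L',E) \leq (L,E)$ if and only if
$\Fl(L',E) \subseteq \Fl(L,E)$.
\end{Lemma}

\proof
Primes refer to $L'$. Suppose that $\varphi: L \to L'$ preserves joins and
fixes $E$, and let $Z = Z'_{\ell'} \in \Fl(L',E)$. If
$e \in Z_{\bigvee Z}$, then
$e = e\varphi \leq (\bigvee Z)\varphi = \bigvee' Z = \ell'$ in $L'$, so
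$e \in Z$. Hence $Z = Z_{\bigvee Z} \in \Fl(L,E)$.

Suppose now that $\Fl(L',E) \subseteq \Fl(L,E)$. As in \cite{RS}, put
$\ell\varphi = \bigvee' Z_{\ell}$. For $X \subseteq E$, the minimality of
$Z_{\bigvee X}$ gives
$X \subseteq Z_{\bigvee X} \subseteq Z'_{\bigvee' X}$. Taking joins in $L'$,
we get $(\bigvee X)\varphi = \bigvee' X$. So $\varphi$ fixes $E$, and it
preserves joins because $E$ generates $L$.
\qed

For any hereditary collection, $E$ is a flat. So is the intersection of two
flats, since a point outside the intersection lies outside one of them. If
$(E,H)$ is simple, then $\emptyset$ is a flat as well. In that case, the
subfamilies of $\Fl(E,H)$ which contain $\emptyset$ and $E$ and are closed
under intersection form a lattice $\FISFl(E,H)$ under inclusion. Let
$$\Uc = \{ F \in \FISFl(E,H) \mid F \mbox{ marks every nonempty member of }
H \}.$$
Let $\BR(E,H)$ consist of the $\vee$-generated lattices $(L,E)$ such that
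$M(\Fl(L,E))$ represents $(E,H)$.

\begin{T}
\label{lat}
{\rm (cf. \cite[Theorem 6.3]{RS})}
If $(E,H)$ is simple and boolean representable, then
$(L,E) \mapsto \Fl(L,E)$ induces an order isomorphism from $\BR(E,H)/\rho$
onto $\Uc$. It becomes an isomorphism of lattices when a bottom element is
adjoined to each side.
\end{T}

\proof
By Proposition \ref{crit}, $(L,E) \in \BR(E,H)$ if and only if
$\Fl(L,E) \in \Uc$. By Lemma \ref{order}, we get an order embedding of
$\BR(E,H)/\rho$ into $\Uc$.

Let $F \in \Uc$, viewed as a lattice under inclusion. For $e \in E$, let
$\bar{e} \neq \emptyset$ be the least member of $F$ containing $e$. The map
$e \mapsto \bar{e}$ is injective, because $F$ marks every 2-subset of $E$.
For $Z \in F$, we have $\bar{e} \subseteq Z$ if and only if $e \in Z$, so
$Z = \bigvee \{ \bar{e} \mid e \in Z \}$. Identifying $e$ with $\bar{e}$, we
obtain a $\vee$-generated lattice $(F,E)$ with $\Fl(F,E) = F$. Thus the
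embedding is onto.

Finally, $\Uc$ is upward closed in $\FISFl(E,H)$, hence closed under binary
joins. Being finite, it becomes a lattice when a bottom element is adjoined.
\qed

\section{Closures and chains of flats}

Given a hereditary collection $(E,H)$ and $X \subseteq E$, let $\Cl X$ be
the least flat containing $X$. A {\em transversal} of a chain
$Y_0 \supset \ldots \supset Y_k$ is a set $\{x_1,\ldots,x_k\}$ with
$x_i \in Y_{i-1} \setminus Y_i$ for all $i$.

\begin{T}
\label{chain}
{\rm (cf. \cite[Theorem 7.3]{RS}, \cite[Corollary 5.2.7]{RSm})}
For any hereditary collection $(E,H)$, the following are equivalent:
\begin{itemize}
\item[(i)] $(E,H)$ has a boolean representation;
\item[(ii)] the elements of each $X \in H$ can be listed as
$x_1,\ldots,x_k$ so that
\begin{equation}
\label{chain1}
\Cl\{x_1,\ldots,x_k\} \supset \Cl\{x_2,\ldots,x_k\} \supset \ldots
\supset \Cl\{x_k\} \supset \Cl \emptyset;
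\end{equation}
\item[(iii)] $H$ is the set of transversals of chains of flats.
\end{itemize}
\end{T}

\proof
(i) $\Rw$ (ii). If $X \in H$ is nonempty, Theorem \ref{main} gives a flat
$Z$ and a point $x_1$ with $X \setminus Z = \{x_1\}$. Then
$x_1 \notin \Cl(X \setminus \{x_1\})$. Repeat with
$X \setminus \{x_1\} \in H$.

(ii) $\Rw$ (iii). Each $X \in H$ is a transversal of its chain
(\ref{chain1}). Conversely, let $X = \{x_1,\ldots,x_k\}$ be a transversal of
a chain of flats $Y_0 \supset \ldots \supset Y_k$. A nonempty
$W \subseteq X$ is marked by $Y_i$, where $i$ is least with $x_i \in W$. By
Lemma \ref{dict}(ii), $X$ contains no circuit, so $X \in H$.

(iii) $\Rw$ (i). A nonempty transversal of
$Y_0 \supset \ldots \supset Y_k$ is marked by $Y_1$, so Theorem \ref{main}
applies.
\qed

In the simple case $\Cl \emptyset = \emptyset$, so the last inclusion in
(\ref{chain1}) may be omitted, as it is in \cite{RS}.

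Recall that $(E,H)$ is a {\em matroid} if, whenever $I,J \in H$ and
$|I| < |J|$, we have $I \cup \{j\} \in H$ for some $j \in J \setminus I$.
For matroids, a standard construction supplies the flats required by Theorem
\ref{main}.

\begin{T}
{\rm (cf. \cite[Theorem 4.1]{IR2}, \cite[Theorem 7.6]{RS})}
Every matroid $(E,H)$ is represented by $M(\Fl(E,H))$.
\end{T}

\proof
Let $x \in X \in H$ and $k = |X|$. Choose $Z$ maximal among the subsets of
$E$ which contain $X \setminus \{x\}$ but contain no member of $H$ of size
$k$. Then $x \notin Z$, so $Z$ marks $X$. By Theorem \ref{main}, it is
enough to check that $Z$ is a flat.

Let $I \in H$, $I \subseteq Z$ and $p \in E \setminus Z$. Then $|I| < k$.
By maximality, $Z \cup \{p\}$ contains some $J \in H$ of size $k$. Adding
elements of $J$ one at a time, we extend $I$ to some $I' \in H$ of size $k$
inside $Z \cup \{p\}$. Since $I' \not\subseteq Z$, we have $p \in I'$, and
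so $I \cup \{p\} \in H$.
\qed

\section{Examples}

We illustrate the method on two collections studied in \cite{RS}. Sets are
written without braces or commas.

\begin{Example}
If $E = 1234$ and $H = P_2(E) \cup \{123\}$, then $(E,H)$ has no boolean
representation.
\end{Example}

Up to permuting $1,2,3$, the sets marking $123$ are $12$ and $124$. They
mark the circuits $124$ and $134$, respectively. So no flat marks $123$.

By Proposition \ref{crit}, the least number $\mindeg(E,H)$ of rows in a
representation is the least number of flats needed to mark all the nonempty
members of $H$.

\begin{Example}
If $|E| = n \geq 6$ and $H = P_3(E)$, then
$\mindeg(E,H) = \binom{n}{2} - \lfloor n^2/4 \rfloor$.
\end{Example}

The circuits are the 4-subsets, so $\Fl(E,H) = P_2(E) \cup \{E\}$. The only
flats marking a 3-subset are its own 2-subsets. Hence the 2-subsets not used
in a representation form a triangle-free graph on $n$ vertices. By Mantel's
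theorem, such a graph has at most $\lfloor n^2/4 \rfloor$ edges, which gives
the lower bound.

For the upper bound, split $E$ into parts of sizes $\lfloor n/2 \rfloor$ and
$\lceil n/2 \rceil$, and take the $\binom{n}{2} - \lfloor n^2/4 \rfloor$
pairs lying within a part. A point is marked by any pair in the other part.
A 2-subset $xy$ is marked by $xz$, where $z \neq x,y$ lies in the part of
$x$. A 3-subset is marked by any two of its points lying in the same part.

\section{Appendix}

Independence is often defined by triangular submatrices, as in the
Introduction of \cite{RS} and in \cite{MRS1}. The two definitions are known
to agree \cite{Izh,IR1}. We include a proof, so that the paper is
self-contained under either convention. It is the usual argument for
iterative erasure decoding \cite{DPTRU}.

\begin{Proposition}
For an $R \times E$ boolean matrix $M$ and $X \subseteq E$, the following
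are equivalent:
\begin{itemize}
\item[(i)] $X$ is $M$-independent;
\item[(ii)] there are an enumeration $x_1,\ldots,x_k$ of $X$ and distinct
rows $r_1,\ldots,r_k$ such that $m_{r_ix_i} = 1$ for all $i$, and
$m_{r_ix_j} = 0$ for all $i < j$.
\end{itemize}
\end{Proposition}

\proof
We use Lemma \ref{dict}(i) in both directions.

(i) $\Rw$ (ii). Choose $r_i$ so that $Z_{r_i}$ marks
$X \setminus \{x_1,\ldots,x_{i-1}\}$, and let $x_i$ be the point of this set
outside $Z_{r_i}$. For $i < j$, the rows $r_i$ and $r_j$ differ in column
$x_j$.

(ii) $\Rw$ (i). A nonempty $Y \subseteq X$ is marked by $Z_{r_i}$, where $i$
is least with $x_i \in Y$.
\qed

\end{document}
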